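\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\extend}{\mathsf{extend}}
\newcommand{\walk}{\mathsf{walk}}
\newcommand{\replay}{\mathsf{replay}}
\newcommand{\flood}{\mathsf{flood}}
\newcommand{\cover}{\mathsf{cover}}

\title{Depth-First Search in Polynomial Time and Sublinear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a read-only graph with $n$ vertices and ordered adjacency lists, the standard (lexicographic) depth-first search can be performed in polynomial time with $n+o(n)$ bits of working memory. Whether $o(n)$ bits suffice was left open by Asano et al.\ in 2014, and positive answers were known only for special classes such as acyclic, planar, and bounded-treewidth graphs. We answer the question for all directed and undirected graphs with a deterministic polynomial-time algorithm that uses $O(n/(\log\log\log n)^{1/9})$ bits. Our starting point is the way Kosolobov and Sivukhin compress Aho--Corasick failure links: keep information only at a small subset of a tree, and recover the rest by running the search again from the nearest ancestor in the subset. In a depth-first search such a rerun depends on the whole earlier history. We show that $o(n)$ additional bits make the resulting recursion both shallow and narrow.
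\end{abstract}

\section{Introduction}

Depth-first search (DFS) underlies many basic graph algorithms, including those for strong connectivity and biconnectivity~\cite{Tarjan}. In its textbook form, called \emph{lexicographic}, it always proceeds to the first unvisited vertex in the current adjacency list. It keeps a stack, which may take $\Theta(n\log n)$ bits on a graph with $n$ vertices, and one ``visited'' bit per vertex. A series of works has removed almost all of the cost of the stack when the input is read-only, but the one bit per vertex has remained. In this paper we show that it is not necessary for a polynomial running time. We begin with what is known.

Asano et al.~\cite{Asano} and Elmasry, Hagerup, and Kammer~\cite{EHK} independently showed that DFS can be performed in near-linear time with $O(n)$ bits; see~\cite{Hagerup} for later improvements. Asano et al.\ also gave a polynomial-time algorithm with $n+o(n)$ bits, which is, to our knowledge, the smallest space achieved so far for general graphs. Sublinear space with polynomial time is known for acyclic graphs~\cite{Asano} and, by the work of Izumi and Otachi~\cite{IO}, for planar graphs and graphs of bounded treewidth. For the easier problem of directed reachability, Barnes, Buss, Ruzzo, and Schieber~\cite{BBRS} achieved $n/2^{\Omega(\sqrt{\log n})}$ bits in polynomial time. Lexicographic DFS, however, is P-complete~\cite{Reif}. The general simulations of time by smaller space~\cite{HPV,Williams} do not preserve polynomial time, and pebbling strategies~\cite{LT} need to know in advance which steps depend on which, whereas DFS learns this only as it runs.

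Can lexicographic DFS be performed on every graph in polynomial time with $o(n)$ bits? This question was left open in~\cite{Asano} and is the motivating problem of~\cite{IO}. We prove that it can: $O(n/(\log\log\log n)^{1/9})$ bits suffice, deterministically (Theorem~\ref{thm:main}). The result is purely asymptotic. The saving grows very slowly, and we do not optimize the degree of the polynomial.

Kosolobov and Sivukhin~\cite{KS} shrink the Aho--Corasick automaton by storing failure links only on a \emph{$t$-dense} subset of the trie. When a link is missing, they go back to the nearest ancestor in the subset and resume the search from there. We treat the DFS stack in the same way. The new difficulty is that a resumed search must know which vertices were visited before, and finding this out requires resuming earlier parts of the search. Done naively, this recursion has linear depth and linear branching. We reduce the depth to $(\log n)^{o(1)}$ and the branching to $\log^{O(1)}n$. Several other ideas are borrowed. The observation that the stack determines the visited set through reachability is from~\cite{Asano}. Paying for all dependencies in a cheap range of time scales follows Valiant's depth reduction~\cite{Valiant}. We also use a greedy selection in the style of Kleitman and Winston~\cite{KW}, ball growing~\cite{Awerbuch}, and Bloom-type filters~\cite{Bloom,CKRT}. Lemma~\ref{lem:large} is essentially the method of~\cite{BBRS}.

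Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:basic} reduces the problem to encoding a single path of the DFS tree. Section~\ref{sec:depth} bounds the depth of the recursion. Section~\ref{sec:main} bounds its branching and proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[i..j]$ and $[i..j)$ denote integer intervals. The input is a directed graph $G$ on $V=[0..n)$ in which every vertex has an ordered \emph{list} of distinct out-neighbors. An undirected edge is treated as two arcs. The input is read-only, the output is write-only, and space is measured in bits. The task is to output the vertices in the order in which lexicographic DFS discovers them, each with its parent. By adding virtual vertices, we may assume that $n$ is a power of two and that the search starts at a vertex $0$ whose list is $1,2,\ldots,n{-}1$.

We assume that $n$ exceeds a sufficiently large constant. Let $\lambda$ be the largest power of two such that $2^{6\lambda^8}\le\log\log n$, and put
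\[
k=\lambda^8,\qquad H=2^{2k},\qquad \eps=\frac{\log^2\lambda}{\lambda}.
\]
Then $H^3\le\log\log n$ and $\eps=O((\log\log\log n)^{-1/9})$. A computation is \emph{efficient} if it takes polynomial time and $O(\eps n)$ bits. Efficient procedures that call each other to a constant depth again form an efficient procedure.

\begin{lemma}[see~\cite{BBRS}]\label{lem:reach}
Reachability in a directed graph with $n$ vertices can be decided deterministically in polynomial time with $n/2^{\Omega(\sqrt{\log n})}$ bits.
\end{lemma}

A subset of a rooted tree is \emph{$t$-dense} if every vertex has an ancestor in it, possibly itself, at distance less than $t$. Grouping the vertices by depth modulo $t$ gives the following fact.

\begin{lemma}[see~\cite{KS}]\label{lem:dense}
In a tree with $s$ vertices, the root together with a suitable residue class of depths modulo $t$ is a $t$-dense subset of size at most $s/t+1$.
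\end{lemma}

A positive integer $x$ has a self-delimiting code of $O(\log 2x)$ bits. By concavity, at most $\mu$ positive integers whose sum is at most $\Sigma$, where $\Sigma\ge\mu$, take
\begin{equation}\label{eq:gaps}
O(\mu\log(2\Sigma/\mu))
\end{equation}
bits. In particular, a set of at most $\mu$ vertices can be stored \emph{explicitly}, as a sequence of differences, in $O(\mu\log(2n/\mu))$ bits. Less space is needed if we do not care about most vertices.

\begin{lemma}[cf.~\cite{Bloom,CKRT}]\label{lem:hash}
Let $X,Y\subseteq V$ be disjoint and let $s\ge1$ be an integer. Up to an additive $O(\log^2n)$, there are descriptions of the following sizes:
\begin{enumerate}
\item[(a)] $O(|X|+\Lambda)$ bits for a function on $V$ that maps the elements of $X$ to prescribed bit strings of total length $\Lambda$;
\item[(b)] $O(s|X|)$ bits for a superset of $X$ that contains at most $|Y|/2^s$ elements of $Y$;
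\item[(c)] $O(s|X|+|Y|/2^s)$ bits for a superset of $X$ that is disjoint from $Y$.
\end{enumerate}
They can be evaluated, and constructed from oracles for $X$, $Y$, and the strings, in deterministic polynomial time with $O(\log n)$ additional bits.
\end{lemma}
\begin{proof}
We use a universal family of hash functions from $V$ to $2|X|$ cells. Its members have $O(\log n)$-bit descriptions~\cite{CW}, so we can try all of them.

(a) Some function leaves at least half of $X$ alone in their cells. We write their strings into these cells, leave the other cells blank, and repeat with the remaining elements and a correspondingly smaller table. A query returns the first nonblank cell that it meets.

(b) Some function sends at most half of $Y$ to cells occupied by $X$. We store the bit array of the occupied cells and reject every vertex that hashes elsewhere. We repeat this $\min\{s,1+\log n\}$ times with the surviving part of $Y$.

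(c) Apply (b), and then apply (a) with one-bit strings to $X$ and the survivors.
\end{proof}

The set given by (b) for $Y=V\setminus X$ is called an \emph{$s$-filter} for $X$. It has at most $|X|+n/2^s$ elements.

\section{Basic Algorithm}\label{sec:basic}

Consider the moment when DFS discovers a vertex $v_m$, and let $P=v_0v_1\cdots v_m$ be the stack, where $v_0=0$. We call $P$ the \emph{spine}. For $i<m$, let $B_i$ consist of $v_i$ and all vertices discovered after $v_i$ and before $v_{i+1}$, and let $B_m=\{v_m\}$. For $w\in B_i$, we write $\ind(w)=i$. The discovered vertices outside the spine are \emph{finished}. The \emph{examined} arcs are all arcs leaving finished vertices and, for $i<m$, the arcs of $v_i$ up to and including the \emph{spine arc} $(v_i,v_{i+1})$. Every other examined arc leaving $B_i$ was examined before $v_{i+1}$ was discovered, so
\begin{equation}\label{eq:mono}
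\ind(w)\le\ind(v)\quad\text{for every examined non-spine arc }(v,w).
\end{equation}

Cut the list of each $v_i$ just before $v_{i+1}$, and empty the list of $v_m$. By~\eqref{eq:mono}, and since $B_i$ is reachable from $v_i$ along tree arcs, $B_0\cup\cdots\cup B_i$ is exactly the set reachable from $\{v_0,\ldots,v_i\}$ in the resulting graph. Hence, by Lemma~\ref{lem:reach}, an oracle for the map $i\mapsto v_i$ lets us test efficiently whether a vertex is discovered and compute $\ind$.

\begin{lemma}\label{lem:reduction}
Suppose that every spine has an encoding of $O(\eps n)$ bits that can be built efficiently from an oracle for the spine, and from which the spine can be listed efficiently. Then DFS can be performed efficiently.
\end{lemma}
\begin{proof}
We maintain the encoding of the current spine, which provides an efficient oracle for it. We find the largest $i$ such that the list of $v_i$ contains an undiscovered vertex, and the first such vertex $w$; if there is none, the search is over. DFS discovers $w$ next, so we output $w$ with its parent $v_i$. The old encoding and the pair $(i,w)$ give an oracle for the new spine $v_0\cdots v_iw$. We build the new encoding and erase the old one. There are fewer than $n$ iterations.
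\end{proof}

From now on $P$ is fixed. The \emph{encoder} has an oracle for $P$, whereas the \emph{decoder} sees only $G$ and the encoding.

\section{Depth Reduction}\label{sec:depth}

We cut the search into time intervals at the scales $h_j=2^{k+j\lambda^4}$, for $j\in[0..\lambda^4]$; the last of them is $H$. Number the discovered vertices from $0$ in the order of discovery. For a scale $h$, divide $[0..n)$ into $2^h$ equal intervals, called cells. The indices $i$ such that all numbers of $B_i$ lie in a given cell form an \emph{$h$-epoch}, if there are any. Each remaining index forms an $h$-epoch by itself. Thus, the $h$-epochs partition $[0..m]$ into fewer than $2^{h+1}$ intervals, and a larger scale refines a smaller one. Note that $2^{H+1}=(\log n)^{o(1)}$.

For an epoch $E$, put $V_E=\bigcup_{i\in E}B_i$. Let $T_E$ consist of $V_E$ and the heads of all examined non-spine arcs with tails in $V_E$; we say that $E$ \emph{touches} these vertices. A \emph{mask} for $E$ is any set $A\subseteq V$ such that
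\[
T_E\setminus V_E\subseteq A\qquad\text{and}\qquad A\cap V_E=\emptyset.
\]
A mask is all that one has to know about the past in order to rerun $E$. By~\eqref{eq:mono}, if $E'$ precedes $E$, then $T_{E'}$ is disjoint from $V_E$ and may be included in a mask for $E$. Including all such sets would make the recursion too deep. Instead, we observe that a vertex touched by many epochs is soon touched by a sampled epoch, while a vertex touched by few epochs matters at few scales.

In the next lemma, an epoch that belongs to several families counts as a separate object in each of them.

\begin{lemma}\label{lem:masks}
The encoder can efficiently find $j\in[1..\lambda^4]$ and families $R_1,R_2,R_3$ of $H$-epochs with the following property. Let $R_0=\emptyset$ and let $R_4$ be the family of all $h_j$-epochs. Say that $E\in R_c$, for $c\in[1..4]$, \emph{consults}
\begin{itemize}
\item the members of $R_{c-1}$ that precede $E$, and
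\item if $c=4$, also the members of $R_4$ that lie in $h_{j-1}$-epochs preceding $E$.
\end{itemize}
Then every such $E$ has a mask $F_E\cup\bigcup_{E'}T_{E'}$, where $E'$ ranges over the epochs consulted by $E$. The sets $F_E$ have efficiently constructible descriptions of total size $O(\eps n)$, and membership in them can be tested in polynomial time with $O(\log n)$ bits.
\end{lemma}
\begin{proof}
Put $p_0=2^{-H-1}$, $p_1=H^{-2}$, $p_2=k^{-2}$, and $p_3=\lambda^{-2}$. Choose $j$ uniformly and, for $c\in[1..3]$, put each $H$-epoch into $R_c$ with probability $p_c$, all choices being independent. Let $D_E$ be the set of vertices of $T_E\setminus V_E$ that are touched by no epoch consulted by $E$. We need a set $F_E$ that contains $D_E$ and is disjoint from $V_E$.

Call a pair $(e,w)$ \emph{$c$-exposed} if $e$ is an $H$-epoch that touches $w$ and no member of $R_c$ preceding $e$ touches $w$. The expected number of such pairs is at most $n/p_c$. For $c=0$, this follows from the number of epochs. For $c\in[1..3]$, the $i$th epoch touching $w$ gives an exposed pair with probability $(1-p_c)^{i-1}$.

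Let $c\in[1..3]$. If $E\in R_c$ and $w\in D_E$, then $(E,w)$ is $(c{-}1)$-exposed. Hence, the sums of $|V_E|$ and of $|D_E|$ over $R_c$ have expectations at most $p_cn$ and $p_cn/p_{c-1}$. Let $F_E$ be the complement of the set given by Lemma~\ref{lem:hash}(c) for $X=V_E$, $Y=D_E$, and $s=\log(1/p_{c-1})$. The expected total size is $O(p_cn\log(1/p_{c-1}))$. For $c=1,2,3$, this is $O(n/H)$, $O(n/k)$, and $O(n\lambda^{-2}\log\lambda)$, respectively.

Now let $E\in R_4$ and $w\in D_E$. Let $e$ be the first $H$-epoch inside $E$ that touches $w$. The pair $(e,w)$ is $3$-exposed. Moreover, $e$ and $\ind(w)$ lie in the same $h_{j-1}$-epoch but in different $h_j$-epochs. For a given pair, this holds for at most one $j$. Therefore, the expected sum of $|D_E|$ over $R_4$ is at most $n/(p_3\lambda^4)=n/\lambda^2$. Lemma~\ref{lem:hash}(c) with $X=D_E$, $Y=V_E$, and $s=2\log\lambda$ gives sets $F_E$ of expected total size $O(n\lambda^{-2}\log\lambda)$.

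The additive $O(\log^2n)$ terms are negligible, so some outcome has total size $O(\eps n)$. There are only $n^{o(1)}$ outcomes. The encoder evaluates the size bound for each of them by counting the sets $V_E$ and $D_E$, and takes the best.
\end{proof}

\section{Main Data Structure}\label{sec:main}

A direct rerun of an epoch would query its mask at every step, and each query would be a recursive call. We now show that a small amount of advice reduces the number of calls to $\log^{O(1)}n$.

Fix scales $h=h_j$ and $h'=h_{j-1}$ with $j\ge1$, an $h$-epoch $E$, and a mask $A$ for it. Put $\nu=n/2^h$, and let $u_1,\ldots,u_z$ be the spine vertices of $V_E$ in order. An \emph{epoch decoder} reads $G$ and an advice string, and lists $u_1,\ldots,u_z$ and the set $T_E$. It may call a subroutine that lists $A$ at most $\log^{O(1)}n$ times. Apart from this subroutine, it must run in polynomial time with $O(n/2^{2h'})$ bits. Sets may be listed with repetitions. We divide $V$ into $2^h\le\log n$ \emph{chunks} of $\nu$ vertices, so that one call gives the bit array of $A$ on any one chunk.

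The advice starts with $u_1$, $u_z$, $|V_E|$, and the number of examined non-spine arcs of $u_z$. Let $G'$ be obtained from $G$ by cutting the list of $u_z$ down to these arcs and then deleting the vertices of $A$. Let $\Gamma$ be the graph on $V_E$ formed by the examined arcs. The definition of a mask gives two facts.
\begin{enumerate}
\item[(F1)] The $\Gamma$-arcs of any $v\in V_E$ form a prefix of its list in $G'$. For $v=u_i$ with $i<z$, this prefix ends with $u_{i+1}$. For all other $v$, it is the whole list.
\item[(F2)] In any induced subgraph of $G'$ that contains $V_E$, the DFS from $u_1$ discovers the vertices of $V_E$ first, in the original order and with the original parents.
\end{enumerate}

\begin{lemma}\label{lem:large}
If $|V_E|>\nu$, there is an epoch decoder with efficiently constructible advice of $O(\eps|V_E|)$ bits.
\end{lemma}
\begin{proof}
Such an epoch is a single index, so by (F1) $V_E$ is the set reachable from $u_1$ in $G'$. Put $t=hk$. The advice is the $t$-dense subset $W$ of a breadth-first tree of this set given by Lemma~\ref{lem:dense}. Stored explicitly, it takes $O((|V_E|/t)\log(2nt/\nu))=O(|V_E|/k)$ bits.

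The set $V_E$ consists of the vertices at distance less than $t$ from $W$ in $G'$. For every sequence of $t$ chunks, the decoder starts with the part of $W$ in the first chunk and repeatedly replaces the current set by its out-neighbors in the next chunk. Every vertex obtained is in $V_E$, and every vertex of $V_E$ is obtained for some sequence. The decoder outputs these vertices with their lists in $G$, cut in the case of $u_1$. There are $2^{h^2k}\le\log n$ sequences, and the space is $O(\nu)$.

The encoder finds $W$ by the same procedure. It tries each residue and adds the corresponding levels one at a time, abandoning the residue if the set becomes too large. The first such level is at distance at most $t$ from $u_1$, and each later one consists of the vertices at distance exactly $t$ from the set collected so far.
\end{proof}

In what follows, $|V_E|\le\nu$. The decoder grows a set $U\subseteq V\setminus A$ until it contains $V_E$, and then applies (F2). The set $U$ may be much larger than $V_E$, as long as it remains a small fraction of $V$. The decoder does not know which of its elements belong to $V_E$, so every operation is applied to all of them.

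\subparagraph{Short lists}
Put $K=hk^2=2^{O(k)}$. The \emph{inner prefix} of $v\in V_E$ is the longest prefix of its list in $G'$ that lies in $V_E$. Start with $C=\emptyset$. While some inner prefix has at least $K$ vertices outside $C$, add it to $C$, add its vertex $v$ to a set $Q$, and add the entry following the prefix, if there is one, to a set $Q'$. Both $Q$ and $Q'$ have at most $\nu/K$ elements, and we store them explicitly in $O(\nu/k^2)$ bits. Since $Q'\cap V_E=\emptyset$, the inner prefix of $v\in Q$ is its list in $G'$ cut before the first element of $Q'$. Thus, the decoder can compute $C$ chunk by chunk.

The \emph{short list} of a vertex consists of the first $K$ entries outside $C$ of its list in $G'$. By (F1), every $\Gamma$-arc leads into $C$ or into the short list of its tail. We always keep $C\subseteq U$. This gives two operations.
\begin{itemize}
\item The operation $\extend$ adds the short lists of all vertices of $U$ to $U$. In particular, it adds the head of every $\Gamma$-arc whose tail is in $U$.
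\item The operation $\walk$ uses a stored function $f\colon V\to[1..K]$. From every vertex of $U$ it makes $\ell$ moves, where $\ell\le K$ is defined below, each move going from the current vertex $v$ to the $f(v)$th entry of its short list if that entry exists. It adds all visited vertices to $U$.
\end{itemize}
Consider disjoint intervals of the spine, each having at most $\ell$ vertices and starting in $U$. One $\walk$ adds all of them to $U$ if $f(u_i)$ points to $u_{i+1}$ whenever both lie in one interval and $u_{i+1}\notin C$. By Lemma~\ref{lem:hash}(a), this costs $O(k)$ bits per vertex of the intervals. We can therefore afford to walk $O(\nu/k^2)$ vertices in total.

\subparagraph{Large balls}
Put $\beta=k^{21}$ and $L=2\lambda\log k$, and define the radii
\[
\rho_i=\frac{h}{k^4\,(k^8\beta^L)^i}\qquad\text{for }i\in[0..\lambda^2].
\]
The \emph{ball} of radius $r$ around $y$ is the set of vertices reachable from $y$ by at most $r$ arcs of $\Gamma$. Start with $M=C$ and do the following for $i=0,1,\ldots,\lambda^2$. While the ball of radius $2\rho_i$ around some $y\in V_E$ has at least $k^6\rho_i$ vertices outside $M$, add the ball to $M$ and add $y$ to a set $Y_i$. Let $M_i$ be the set $M$ after step $i$. Then $|Y_i|\le\nu/(k^6\rho_i)$, and
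\begin{equation}\label{eq:balls}
\text{every ball of radius $2\rho_i$ has fewer than $k^6\rho_i$ vertices outside $M_i$.}
\end{equation}
Choose $g<\lambda^2$ such that $\Pi=M_{g+1}\setminus M_g$ has at most $\nu/\lambda^2$ vertices, and put
\[
\rho=\rho_g,\qquad t=k^6\rho,\qquad \ell=\rho/k^8,\qquad \theta=\ell/k.
\]
We have $t\le K$. Since $\lambda^2L\log\beta=o(\lambda^4)$, these four numbers and all $\rho_i$ are powers of two that are at least $h/2^{o(\lambda^4)}\ge8h'>2^k$.

The advice contains $g$ and, for every $i\le g$, a $(k^4\rho_i)$-filter for $Y_i$. Each filter takes $O(\nu/k^2)$ bits. For each $i\le g$, the decoder takes the filter, removes $A$, adds $C$, and applies $\extend$ to this set $2\rho_i$ times. Let $U_0$ be the union of the results. Then $M_g\subseteq U_0$ and, since $k^4\rho_i\le h$,
\begin{equation}\label{eq:base}
|U_0|\le\sum_{i\le g}3n\,2^{-k^4\rho_i}\,2^{O(k\rho_i)}\le n/2^{k^4\rho/2}.
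\end{equation}
The advice also contains a set that includes $\Pi$ and is disjoint from $V_E\setminus\Pi$. By Lemma~\ref{lem:hash}(c), it takes $O(\nu\lambda^{-2}\log\lambda)$ bits. Vertices in this set have \emph{type} $1$, and all others have type $0$.

\subparagraph{Ranks}
Outside $U_0$, the graph $\Gamma$ grows slowly. We use this to split the spine into pieces with only short chains of dependencies. Call $u_i$ \emph{shaded} if $u_{i'}\in U_0$ for some $i'\in[i-k^2\rho..i]$. Cut $u_1,\ldots,u_z$ into \emph{segments} of $\ell$ vertices. Here and below, the last piece of such a partition may be shorter.

\begin{lemma}\label{lem:ranks}
There are a set $X_0\subseteq V_E$ of size $O(\nu/\ell)$ and a family of \emph{special} segments with $O(\nu/k^2)$ vertices in total such that the following holds. Call a segment \emph{ordinary} if it is not special and has an unshaded vertex. Every ordinary segment $\sigma$ is disjoint from $U_0$, and has a rank in $[0..k^{14})$ and a set $S_\sigma$ with $\sigma\subseteq S_\sigma\subseteq V_E$ such that
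\begin{enumerate}
\item[(i)] every $\Gamma$-arc leaving $S_\sigma$ ends in $U_0\cup X_0$;
\item[(ii)] $S_\sigma$ and the heads of these arcs together include fewer than $t$ vertices outside $U_0$;
\item[(iii)] every spine vertex of $S_\sigma$ that precedes $\sigma$ is shaded, lies in a special segment, or lies in an ordinary segment of smaller rank.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{gap} is a maximal interval of unshaded spine vertices. Its \emph{tail} consists of its last $\rho$ vertices, or of the whole gap if it is shorter. There are at most $\nu/(k^2\rho)+1$ gaps.

Cut the spine into windows of $\rho$ vertices, and consider a window with first vertex $y$. By~\eqref{eq:balls}, for some $r\in[\rho..2\rho)$, fewer than $k^6$ vertices outside $U_0$ are at distance exactly $r+1$ from $y$ in $\Gamma$. Add these vertices to $X_0$, and call the ball $S$ of radius $r$ around $y$ a \emph{region}. It contains the window and satisfies (i) and (ii). In total, $|X_0|=O(k^6\nu/\rho)=O(\nu/\ell)$.

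A \emph{run} of $S$ is a maximal interval of unshaded spine vertices lying in $S$. A run that does not end its gap is followed by a vertex outside $U_0$ at distance $r+1$ from $y$, so there are fewer than $k^6$ such runs. A run that ends its gap and is not contained in the tail has more than $\rho$ vertices, so there are fewer than $t/\rho=k^6$ of these too. Declare a segment special if it meets a tail or contains an endpoint of a run of some region. The special segments have
\[
O\Bigl(\frac{\nu}{k^2\rho}(\rho+\ell)+\frac{\nu}{\rho}\,k^6\ell\Bigr)=O(\nu/k^2)
\]
vertices in total.

A non-special segment that meets a run is contained in it. Every unshaded spine vertex lies in a run of the region of its window. Hence, every ordinary segment $\sigma$ is entirely unshaded and lies in some region. Among the regions containing $\sigma$, let $S_\sigma$ be one that contains the fewest ordinary segments preceding $\sigma$, and let the rank of $\sigma$ be their number. By (ii), it is less than $t/\ell=k^{14}$.

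For (iii), suppose that an unshaded spine vertex of $S_\sigma$ lies in a non-special segment $\sigma'$ preceding $\sigma$. Then $\sigma'$ is ordinary and contained in $S_\sigma$. Fewer ordinary segments of $S_\sigma$ precede $\sigma'$ than $\sigma$, so $\sigma'$ has a smaller rank.
\end{proof}

Let $X$ consist of $X_0$, the first vertices of all segments, and a $\rho$-dense subset of a breadth-first tree of $\Gamma$ rooted at $u_1$. By Lemma~\ref{lem:dense}, $|X|=O(\nu/\ell)$. The advice contains a $\theta$-filter $\widehat X$ for $X$, which takes $O(\nu/k)$ bits.

\subparagraph{Replays}
We now resume the search from vertices of $U$, using $U$ as a guess for the visited set. The guess is wrong when a later spine vertex already happens to be in $U$, and the advice corrects such errors.

A \emph{replay} from $x\in U\setminus U_0$ is a DFS of $G'-U_0$ that starts at $x$ and is controlled by a \emph{program}. It remembers the vertices it has \emph{seen}, namely $x$ and the heads of the arcs it has scanned. A head that was seen before is skipped. A head seen for the first time is entered if it lies outside $U$ or if the program has an instruction for it, and is skipped otherwise. The replay stops when it has seen $t$ vertices or when the search ends. An instruction for an arc $(v,w)$ consists of three items:
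\begin{itemize}
\item the number of $v$ among the vertices entered by the replay;
\item the type of $w$;
\item the ordinal of $w$ among the vertices of this type that were first seen from $v$.
\end{itemize}
The operation $\replay$ uses a function, stored by Lemma~\ref{lem:hash}(a), that assigns a program to every vertex. Malformed programs are treated as empty. It runs a replay from every $x\in U\setminus U_0$, and afterwards adds all entered vertices to $U$.

\begin{lemma}\label{lem:replay}
Let $I=u_p\cdots u_q$ be an interval of an ordinary segment $\sigma$. Suppose that $U$ contains $U_0\cup X_0$, the vertex $u_p$, and all spine vertices of $S_\sigma$ that precede $u_p$. Let the program of $u_p$ have an instruction for each spine arc inside $I$ whose head is in $U$. Then the replay from $u_p$ enters all vertices of $I$. Until it enters $u_q$, it scans only arcs of $\Gamma$ and enters only vertices of $I$ and finished vertices of $S_\sigma\setminus U$.
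\end{lemma}
\begin{proof}
We show by induction that the stack of the replay consists of $u_p,\ldots,u_i$, for some $i$, followed by finished vertices of $S_\sigma$, and that every seen vertex $w$ has $\ind(w)\le\ind(u_i)$. Suppose that $i<q$.

The vertex $u_{i+1}$ is not in $U_0$ and has not been seen, so the scan of the list of $u_i$ has not passed it. By (F1), the next scanned arc is therefore an arc of $\Gamma$. If it is the spine arc, then $u_{i+1}$ is entered, either because it is outside $U$ or by an instruction. Otherwise, its head $w$ satisfies $\ind(w)\le\ind(u_i)$ by~\eqref{eq:mono}, and is entered only if it is unseen and outside $U$. In that case $w\in S_\sigma$ by Lemma~\ref{lem:ranks}(i). It is not a spine vertex, since $u_p,\ldots,u_i$ have been seen and the earlier spine vertices of $S_\sigma$ are in $U$. This proves the invariant. By Lemma~\ref{lem:ranks}(ii), fewer than $t$ vertices are seen meanwhile, so the replay does not stop early.
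\end{proof}

We can afford instructions for only a $1/\lambda$ fraction of the spine, and $U$ may contain more than this fraction of an interval. In that case, however, a noticeable part of the interval has been found for free, and we can pass to shorter intervals in the remainder. This leads to the main lemma.

\begin{lemma}\label{lem:small}
If $|V_E|\le\nu$, there is an epoch decoder with efficiently constructible advice of $O(\eps\nu)$ bits.
\end{lemma}
\begin{proof}
For $i\in[0..L]$, put $d_i=\ell/\beta^i$ and cut the spine into \emph{$i$-intervals} of $d_i$ vertices. Thus, the $0$-intervals are the segments, and $d_L=\rho_{g+1}$. We need one more operation, $\flood$. From every $x\in U$, it runs a breadth-first search in $G'$ through vertices outside $U$, stopping after $t$ of them, and afterwards it adds all vertices found to $U$. The decoder runs the following code, in which every execution of $\walk$ or $\replay$ has its own stored function.

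\begin{algorithmic}[1]
\State $U\gets U_0$; apply $\extend$ $k^2\rho$ times; $U\gets U\cup(\widehat X\setminus A)$;\label{l:init}
\State $\walk$; \Comment{adds the special segments}\label{l:special}
\For{$a=0,1,\ldots,k^{14}-1$} $\cover(0)$; \Comment{adds the ordinary segments of rank $a$}\label{l:ranks}
\EndFor
\State $\extend$; $\flood$; \Comment{adds the finished vertices}\label{l:flood}
\Statex
\Function{$\cover$}{$i$}
  \State $\extend$; $\walk$;\label{l:walk}
  \If{$i<L$}
    \State $\replay$;\label{l:replay}
    \State apply $\extend$ $k^3d_{i+1}$ times;\label{l:smooth}
    \State call $\cover(i+1)$ $\beta$ times;
  \EndIf
\EndFunction
\end{algorithmic}

\emph{Choice of the stored functions.} The encoder runs this code and fixes each function when it is needed, so it knows the current set $U$. In line~\ref{l:special}, it walks the special segments. In iteration $a$ of line~\ref{l:ranks}, the successive calls $\cover(i)$ are responsible for the successive $i$-intervals of each ordinary segment of rank $a$. Some intervals are declared \emph{open} and some \emph{listed}; initially, the ordinary segments are open. A call treats each interval $I$ for which it is responsible as follows.
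\begin{enumerate}
\item If $I$ is listed, or if $I$ is open and $i=L$, then $I$ is walked in line~\ref{l:walk}.
\item If $I$ is open, $i<L$, and $|I\cap U|\le|I|/\lambda$ just before line~\ref{l:replay}, then $I$ is replayed with the program of Lemma~\ref{lem:replay}.
\item If $I$ is open, $i<L$, and $|I\cap U|>|I|/\lambda$ at that moment, then call a vertex of $I$ \emph{free} if it belongs to $I\cap U$ or follows a vertex of this set by at most $k^3d_{i+1}$ positions. The $(i{+}1)$-intervals in $I$ with no free vertices are declared open. Those with both free and non-free vertices are declared listed.
\end{enumerate}

\emph{Correctness.} After line~\ref{l:special}, $U$ contains $X$, the shaded vertices, and the special segments. We claim, by induction on the order in which the calls return, that every open or listed interval $I$ lies in $U$ when its call returns, and that the part of its segment $\sigma$ before $I$ lies in $U$ when the call starts.

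The first vertex of $\sigma$ is in $X$. Hence, after the $\extend$ in line~\ref{l:walk}, the first vertex of $I$ is in $U$, which settles case~1. The ordinary segments of smaller rank are already in $U$, so Lemma~\ref{lem:ranks}(iii) gives the hypothesis of Lemma~\ref{lem:replay}, which settles case~2. In case~3, line~\ref{l:smooth} adds all free vertices, and the other subintervals are open or listed and are handled from left to right. This proves the claim, so the whole spine is in $U$ after line~\ref{l:ranks}.

Consider a vertex $w\in V_E$ that is outside $U$ just before $\flood$. Its nearest ancestor $x\in U$ in the breadth-first tree of $\Gamma$ is at distance less than $\rho$, because $X$ contains a $\rho$-dense subset. The vertex $x$ is finished, since the last $\extend$ added all $\Gamma$-neighbors of the spine. By (F1), the search from $x$ uses only arcs of $\Gamma$. By~\eqref{eq:balls}, it meets fewer than $t$ vertices within distance $\rho$, so it finds $w$. Thus, in the end $V_E\subseteq U$.

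The decoder now runs DFS from $u_1$ in the subgraph of $G'$ induced by $U$ until it has discovered $|V_E|$ vertices. As in~\cite{Asano}, it stores only which vertices are discovered and which are on the stack. The order of the stack can be recomputed at any time: the successor of a vertex is the first entry of its list that is on the stack and has not been enumerated yet. By (F2), the decoder obtains $V_E$ and $u_1,\ldots,u_z$, from which it lists $T_E$.

\emph{Cost of the walks.} In case~3, the open subintervals contain at most a $1-1/\lambda$ fraction of $I$. Hence, the open $L$-intervals have at most $(1-1/\lambda)^L\nu\le\nu/k^2$ vertices. Further, every maximal interval of free vertices in $I$, except possibly the last, has more than $k^3d_{i+1}$ vertices, and every listed subinterval contains an endpoint of such an interval. So the listed subintervals of $I$ have at most
\[
2d_{i+1}\Bigl(\frac{d_i}{k^3d_{i+1}}+1\Bigr)=O(d_i/k^3)
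\]
vertices. Over all intervals and all $L\le k$ levels, this is $O(\nu/k^2)$. Together with the special segments, the walks cost $O(\nu/k)$ bits.

\emph{Cost of the replays.} The replayed intervals are disjoint, so there are $O(\nu/d_L)$ programs and at most $\nu/\lambda$ instructions. We estimate their numerical items by~\eqref{eq:gaps}, considering each replay only until it enters the last vertex of its interval.
\begin{itemize}
\item The first items increase within a program, and we store their differences. A finished vertex entered by a replay joins $U$ and is not entered by later replays of the same segment $\sigma$. By Lemmas~\ref{lem:ranks}(ii) and~\ref{lem:replay}, the replays of $\sigma$ enter at most $t+\ell$ vertices in total. Hence, the differences sum to $O(k^{14}\nu)$ and take $O(\nu\lambda^{-1}\log k)$ bits.
\item A seen vertex of type $0$ lies in $V_E$ but outside $U_0$ and $\Pi$, and therefore outside $M_{g+1}$. Since $d_L=\rho_{g+1}$, it follows from~\eqref{eq:balls} that the $\Gamma$-arcs of one $L$-interval have fewer than $k^6d_L$ distinct heads of this kind. Hence, the ordinals of type $0$ sum to $O(k^6\nu)$ and take $O(\nu\lambda^{-1}\log k)$ bits.
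\item There are at most $|\Pi|\le\nu/\lambda^2$ instructions of type $1$. Their ordinals sum to at most $t$ in each program, and so to $O(k^{14}\beta^L\nu)$ overall. They take $O(\nu\lambda^{-2}L\log k)=O(\eps\nu)$ bits.
\end{itemize}
The other parts of the advice were estimated when they were defined. The number of stored objects is $h^{O(1)}$, so their additive $O(\log^2n)$ terms are negligible. The total is $O(\eps\nu)$ bits.

\emph{Size of $U$.} Each of the four operations multiplies $|U|$ by at most $K+1=2^{O(k)}$. By~\eqref{eq:base}, we have $|U|\le3n/2^\theta$ after line~\ref{l:init}. There are $k^{14}\beta^i$ calls $\cover(i)$, and $\beta^id_{i+1}=\ell/\beta$. Therefore, the number of subsequent operations is
\[
O\bigl(k^{14}\beta^L+Lk^{17}\ell/\beta\bigr)=2^{o(k)}+O(\ell/k^3)=O(\theta/k^2).
\]
They multiply $|U|$ by $2^{O(\theta/k)}$. Thus, $|U|\le n/2^{\theta/2}\le n/2^{4h'}$ at all times, and $U$, $U_0$, and $C$ can be stored explicitly in $O(n/2^{2h'})$ bits.

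\emph{Access to the mask.} An operation consists of independent tasks, one for each vertex of $U$. A task uses $O(K\log n)\le\log^2n$ bits and makes $O(K)\le\log n$ successive requests of the following form: find the first entry of a given list, after a given position, that is outside $A$ and satisfies a condition that can be checked in memory. We run $\lfloor\nu/\log^2n\rfloor$ tasks at a time. To serve one request of each task, we load the bit array of $A$ on every chunk in turn and keep, for each request, the least suitable position found so far. There are $O(\log^3n)$ groups of tasks, at most $\log n$ chunks, and $O(h)$ operations. So the subroutine is called $\log^{O(1)}n$ times, and the remaining work is polynomial.

\emph{The encoder.} It can test membership in $A$ efficiently for the masks of Lemma~\ref{lem:masks}, which are the only ones we use. It stores $V_E$ explicitly with $h^{O(1)}$ auxiliary bits per vertex, which is $O(\eps n)$ bits, and takes the order of the spine from its oracle. In this space it computes balls and distances modulo $\rho$ by breadth-first search on bit marks. The greedy choices, the special segments, and the ranks are found by loops over such searches. Finally, it simulates the decoder and builds the stored functions by Lemma~\ref{lem:hash}. All of this is efficient.
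\end{proof}

It remains to put the epochs together.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a read-only directed or undirected graph with $n$ vertices and ordered adjacency lists, outputs its lexicographic depth-first order and forest in polynomial time using $O(n/(\log\log\log n)^{1/9})$ bits of working memory.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction}, it suffices to encode a spine. The encoding contains the number $j$, the boundaries of the epochs, the families $R_1,\ldots,R_4$, and the sets $F_E$ of Lemma~\ref{lem:masks}. For each member $E$ of each family, it also contains the advice of Lemma~\ref{lem:large} or Lemma~\ref{lem:small} for the mask of $E$. A family of $h$-epochs needs $\sum_EO(\eps(|V_E|+n/2^h))=O(\eps n)$ bits of advice. So the encoding has $O(\eps n)$ bits and can be built efficiently.

To list the spine, we run the epoch decoders of $R_4$ from left to right. When the decoder of $E$ asks for its mask, we list $F_E$ and then run, one after another, the decoders of the epochs that $E$ consults.

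Put $h'=h_{j-1}$. A recursive call goes either to a family with a smaller number or to an earlier $h'$-epoch. Hence, the depth of the recursion is at most $2^{h'+1}+3=(\log n)^{o(1)}$. Every active decoder uses $O(n/2^{2h'})$ bits, so together they use $O(n/2^{h'})=O(\eps n)$ bits. A decoder asks for its mask $\log^{O(1)}n$ times and consults $O(\log n)$ epochs. The total number of calls is therefore
\[
\bigl(\log^{O(1)}n\bigr)^{(\log n)^{o(1)}}=n^{o(1)}.
\]
The work of each call, not counting its subcalls, is bounded by a fixed polynomial. Thus, the spine is listed efficiently, and the theorem follows since $\eps=O((\log\log\log n)^{-1/9})$.
\end{proof}

We do not claim that this bound is optimal. Since DFS decides directed reachability, a polynomial-time algorithm with $n^{1-\Omega(1)}$ bits would also improve Lemma~\ref{lem:reach}, which is a long-standing problem. Whether DFS can match the bound of that lemma remains open.

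\end{document}
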